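\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\lplus}{{\mathfrak{h}}}
\newcommand{\ext}{\bigwedge\nolimits}
\newcommand{\SF}[1]{{\mathbb S}_{#1}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SP}{Sp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}[proposition]{Definition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

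\title{Cusp forms and the vanishing of assembled classes\\ in the homology of $\Out(F_n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Conant, Kassabov and Vogtmann found summands related to modular forms in the abelianization of the Lie algebra of symplectic derivations. From pairs of cusp forms of weight $2k$ they built cycles of dimension $4k-2$ for $\Out(F_{2k+1})$, and left open whether these are nontrivial in rational homology. We prove that they are all boundaries. More generally, we show that contracting two cuspidal classes from the same summand of the rank two part of the abelianization always gives zero. The proof reduces to the stabilizer of a free factor in $\Out(F_4)$. There it combines a Koszul calculation for automorphisms fixing a cyclic factor with the fact that the homology classes of $\GL_2(\Z)$ attached to cusp forms lift to coefficients in truncations of the space of free loops on a punctured torus.
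\end{abstract}
\maketitle

\section{Introduction}

The rational homology of $\Out(F_n)$ is trivial in positive degrees which are small compared to $n$ \cite{Galatius}, yet its Euler characteristic grows faster than exponentially \cite{BV}. There are few ways of writing down cycles which might account for this homology. The best known is due to Morita \cite{Morita}, and rests on Kontsevich's description of $H_*(\Out(F_n);\Q)$ in terms of the cohomology of the Lie algebra $\lplus_\infty$ of positive degree symplectic derivations of a free Lie algebra \cite{Ko,CV}. One takes linear functionals on the abelianization of $\lplus_\infty$, multiplies them, and passes to symplectic invariants. Applied to Morita's trace, this gives the Morita classes in $H_{2n-4}(\Out(F_n);\Q)$ for $n$ even. The first three were shown to be nonzero by direct calculation \cite{Morita,CVMorita,Gray}.

Conant, Kassabov and Vogtmann \cite{CKV} discovered that the abelianization is much larger than the image of Morita's trace. It is graded by the rank of certain hairy graphs, and its rank two part is governed by modular forms for $\SL_2(\Z)$. Their application to $\Out(F_n)$ is an embedding
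\begin{equation}\label{eq:ckv}
\ext^2\left(M^0_{2k}\right)^*\hookrightarrow Z_{4k-2}(\Out(F_{2k+1}))
\end{equation}
into the cycles, where $M^0_{2k}$ is the space of cusp forms of weight $2k$. These cycles are natural counterparts of the Morita classes for $n$ odd, and if they were independent in homology then $H_{2n-4}(\Out(F_n);\Q)$ would grow at least quadratically along the odd integers. The first of them lies in dimension $46$ for $\Out(F_{25})$, whereas computer calculations of the homology currently reach $\Out(F_8)$ \cite{GVW}. Our first theorem decides their fate for all $k$.

\begin{maintheorem}\label{thm:A}
For every $k$, every cycle in the image of \eqref{eq:ckv} is a boundary.
\end{maintheorem}

The cycles \eqref{eq:ckv} use only a small piece of the rank two part of the abelianization, so one might hope to do better with the rest. The functionals on the summand indexed by the partition $(m+l,l)$, with $m>0$ even, are parametrized by
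$$U_{m,l}=H_1\big(\GL_2(\Z);S^m(\Q^2)\otimes{\det}^l\big).$$
This space is dual to the cusp forms of weight $m+2$, together with an Eisenstein series when $l$ is odd. Classes $y\in U_{m,l'}$ and $x\in U_{m,l}$ can be contracted in $1+\min(l,l')$ ways, giving
$$\langle y,x\rangle_e\in H_{2n-4}(\Out(F_n);\Q),\qquad n=m+l+l'+3,\quad 0\leq e\leq\min(l,l').$$
These are all the classes which Morita's method produces from two factors of rank two (see Section~\ref{sec:review}). Theorem~\ref{thm:A} is the case $l=l'=0$ of the following.

\begin{maintheorem}\label{thm:B}
Let $y\in U_{m,l'}$ and $x\in U_{m,l}$ be cuspidal. If $l=l'$, or if one of $l$ and $l'$ is even, then $\langle y,x\rangle_e=0$ for all $e$.
\end{maintheorem}

Each of these classes is obtained by joining two graphs of rank two along many edges. We show that it has already died once the first edge is in place, where it is a four-dimensional class for $\Out(F_4)$ with twisted coefficients. In fact it dies in the stabilizer of one of the two free factors of rank two. To see this we let that factor be a variable free group $F$. When $F=\Z$, the relevant homology is computed by Koszul complexes which are almost exact, and we obtain a null-homology. By naturality we get one for every conjugacy class in every $F$. To fit these together for $F=F_2$, the class $y$ has to be lifted from coefficients in a symmetric power of $H_1(F)$ to coefficients in a space of conjugacy classes, and this is possible for cusp forms.

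Our results concern products of two factors. We do not treat products of three or more, pairings with an Eisenstein class, or generators of higher rank. When $l$ and $l'$ are odd and different, we show only that the cuspidal classes $\langle y,x\rangle_e$ span a space of dimension at most one for each $m,l,l',e$.

We use the description of Morita's method by assembly maps, due to Conant, Hatcher, Kassabov and Vogtmann \cite{CKV2,CHKV}; vanishing theorems for other assembled classes can be found in \cite{CHKV}. Our treatment of the spine follows the degree filtration of Hatcher and Vogtmann \cite{HV}, and the use of polynomial functors on free groups in this subject goes back to Djament and Vespa \cite{DV}. The lifting step in Theorem~\ref{thm:B} relies on a theorem of Hain \cite{Hain}. For Theorem~\ref{thm:A} we give an elementary substitute.

Section~\ref{sec:review} defines the classes and reduces to rank four. Section~\ref{sec:relative} describes the relative automorphism groups, and Section~\ref{sec:koszul} contains the calculation for $F=\Z$. Cusp forms are lifted in Section~\ref{sec:lift}, and the theorems are proved in Section~\ref{sec:proof}.

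\section{Review of assembly maps and the rank two classes}\label{sec:review}

Homology is taken with rational coefficients unless others are indicated. Overall signs play no role and will be suppressed. We write $F_2=\langle c,d\rangle$ and $B=H_1(F_2)$, and identify $\Out(F_2)$ with $\GL_2(\Z)$.

\subsection{Edge maps and assembly maps}
Let $C$ be a chain complex of modules over a group $\Gamma$, with $H_i(C)=0$ for $i>q$. The top row of the hyperhomology spectral sequence gives an \emph{edge map}
$$\epsilon\colon H_p(\Gamma;H_q(C))\to H_{p+q}(\Gamma;C),$$
which is natural for maps between such complexes. In particular, an extension $1\to N\to G\to \Gamma\to 1$ and a $G$-module $V$ with $H_i(N;V)=0$ for $i>q$ give a map $H_p(\Gamma;H_q(N;V))\to H_{p+q}(G;V)$. These maps are compatible with cross products and with iterated extensions.

Let $\Gamma_{n,s}$ be the group of homotopy classes of self-equivalences of a connected graph of rank $n$ with $s$ leaves, relative to the leaves. Thus $\Gamma_{n,0}=\Out(F_n)$ and $\Gamma_{n,1}=\Aut(F_n)$. For $n\geq 2$ there is an extension
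$$1\to F_n^s\to\Gamma_{n,s}\to\Out(F_n)\to 1,$$
and hence an edge map
\begin{equation}\label{eq:edge}
H_p\big(\Out(F_n);H_1(F_n)^{\otimes s}\big)\to H_{p+s}(\Gamma_{n,s}).
\end{equation}
Gluing leaves in pairs gives homomorphisms between products of the groups $\Gamma_{n,s}$, and the induced maps on homology are the \emph{assembly maps} of \cite{CHKV}.

\subsection{The rank two classes}
Let $m>0$ be even and $l\geq 0$. By \cite[Section~8]{CKV}, the rank two part of the first hairy Lie graph homology on a symplectic vector space $Y$ is the sum of the modules $U_{m,l}^*\otimes\SF{(m+l,l)}Y$. By the Eichler--Shimura isomorphism, $U_{m,l}^*\otimes \C$ is $M^0_{m+2}$ if $l$ is even, and is the sum of $M^0_{m+2}$ and an Eisenstein line if $l$ is odd.

\begin{definition}
A class in $U_{m,l}$ is \emph{cuspidal} if it is annihilated by the Eisenstein class in $H^1(\SL_2(\Z);(S^mB)^*)$. This is automatic when $l$ is even.
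\end{definition}

There are no cusp forms of weight $4$, so from now on we assume $m\geq 4$.

Put $s=m+2l$, and embed $S^mB\otimes\det^l$ in $B^{\otimes s}$ by
$$\beta^m\mapsto\beta^{\otimes m}\otimes(c\otimes d-d\otimes c)^{\otimes l}.$$
By \eqref{eq:edge}, a class $x\in U_{m,l}$ determines a class in $H_{s+1}(\Gamma_{2,s})$. We call the first $m$ leaves \emph{symmetric}; the others come in $l$ \emph{pairs}.

\begin{definition}
Let $y\in U_{m,l'}$, $x\in U_{m,l}$ and $0\leq e\leq\min(l,l')$. Glue the symmetric leaves for $y$ to those for $x$, in order. Glue the first $e$ pairs for $y$ to the first $e$ pairs for $x$, in order. In each remaining pair, glue the two leaves to each other. The resulting assembled class is
$$\langle y,x\rangle_e\in H_{2n-4}(\Out(F_n)),\qquad n=m+l+l'+3.$$
\end{definition}

Under Kontsevich's isomorphism, multiplying two functionals on the abelianization and contracting their hairs with the symplectic form corresponds to gluing the associated graphs \cite{CKV2,CHKV}. For $\dim Y$ large, the $\SP(Y)$-constituents of $\SF{(m+l,l)}Y$ have highest weights $(m+i,i)$ with $0\leq i\leq l$, each occurring once. So two summands have an invariant pairing only if they have the same $m$, and then the contractions above give all such pairings. In particular, the cycles \eqref{eq:ckv} of \cite[Section~10.2.2]{CKV} represent the classes $\langle y,x\rangle_0$ with $l=l'=0$ and $m=2k-2$.

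Interchanging the two graphs changes the gluing homomorphism by an inner automorphism. Both factors have odd degree, so
\begin{equation}\label{eq:skew}
\langle y,x\rangle_e=-\langle x,y\rangle_e .
\end{equation}

\subsection{Reduction to rank four}\label{sec:rankfour}
Regard $y$ as a class for a second free group $F=\langle a,b\rangle$. Put $F_4=F*F_2$, $A=H_1(F)$ and $H=A\oplus B$. The inclusion $S^mB\subset B\otimes S^{m-1}B$, followed by the edge map of $\Aut(F_2)\to\Out(F_2)$, takes $x$ to a class
$$\tilde x\in H_2\big(\Aut(F_2);S^{m-1}B\otimes{\det}^l\big).$$
Define $\tilde y\in H_2(\Aut(F);S^{m-1}A\otimes\det^{l'})$ in the same way. In the symmetric algebra on $\ext^2H$ consider the elements
$$\omega_A=a\wedge b,\qquad\omega_B=c\wedge d,\qquad\Delta=(a\wedge c)(b\wedge d)-(a\wedge d)(b\wedge c),$$
and let
$$\pi\colon S^{m-1}A\otimes S^{m-1}B\to S^{m-1}\ext^2H,\qquad \pi(\alpha^{m-1}\otimes\beta^{m-1})=(\alpha\wedge\beta)^{m-1}.$$

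\begin{lemma}\label{lem:rankfour}
Let $w=m+l+l'-1$. Map $\Aut(F)\times\Aut(F_2)$ to $\Out(F_4)$ in the standard way, and map coefficients by $\omega_A^{l'-e}\omega_B^{l-e}\Delta^e\,\pi$. If the image of $\tilde y\times\tilde x$ in $H_4(\Out(F_4);S^w\ext^2H)$ is zero, then $\langle y,x\rangle_e=0$.
\end{lemma}

\begin{proof}
Put $s=m+2l$ and $s'=m+2l'$. Using the first leaf as a basepoint exhibits $\Gamma_{2,s}$ as an extension of $\Aut(F_2)$ by $F_2^{s-1}$, and the class of $x$ in $H_{s+1}(\Gamma_{2,s})$ is the image of $\tilde x$ under the edge map of this extension. The same holds for $y$.

Begin the gluing with the two first leaves. This gives a homomorphism $\Gamma_{2,s'}\times\Gamma_{2,s}\to\Gamma_{4,2w}$, which is a map of extensions over $\Aut(F)\times\Aut(F_2)\to\Out(F_4)$. Both kernels are products of $2w$ free groups. By naturality of edge maps, $\langle y,x\rangle_e$ is the image of $\tilde y\times\tilde x$ under
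$$H_4\big(\Aut(F)\times\Aut(F_2);A^{\otimes(s'-1)}\otimes B^{\otimes(s-1)}\big)\to H_4(\Out(F_4);H^{\otimes 2w})\to H_{2w+4}(\Gamma_{4,2w})$$
followed by the assembly map for the remaining $w$ gluings.

A permutation of the leaves which respects these gluings extends to an automorphism of the glued graph, so it does not affect the assembly map. The group $\Sigma_2\wr\Sigma_w$ of such permutations acts on $H^{\otimes 2w}=H_{2w}(F_4^{2w})$ by permuting the factors with Koszul signs, and the coinvariants are $S^w\ext^2H$. Hence the composite factors through $H_4(\Out(F_4);S^w\ext^2H)$. In these coinvariants the remaining symmetric leaves contribute $\pi$. A pair glued to itself contributes $2\omega_A$ or $2\omega_B$, and two pairs glued to each other contribute $2\Delta$.
\end{proof}

\section{The relative automorphism group and its spine}\label{sec:relative}

In this section $F$ is any finitely generated free group, $A=H_1(F)$ and $H=A\oplus B$. Let $G(F)$ be the group of automorphisms of $F*F_2$ which fix $F$ pointwise. It acts on $H$, and on $B=H/A$ with determinant denoted $\det_B$. A homomorphism $F\to F'$ can be applied to the letters from $F$ in the images of $c$ and $d$, and this makes $G$ a functor. Note that $G(1)=\Aut(F_2)$.

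\subsection{The spine}
Consider based graphs of rank two with no separating edges, in which every vertex other than the basepoint has valence at least three. There are four. Two are the rose $R$ and the theta graph $\Theta$, based at a vertex. The other two, $R^\circ$ and $\Theta^\circ$, are obtained from these by moving the basepoint to the middle of an edge.

A \emph{marking} of such a graph $X$ is an isomorphism $F*\pi_1(X)\to F*F_2$ which is the identity on $F$. Given a half-edge at the basepoint and $u\in F$, the corresponding \emph{twist} of $F*\pi_1(X)$ inserts $u$ or $u^{-1}$ into a loop whenever it leaves or enters the basepoint through that half-edge. Two markings are equivalent if they differ by twists and an automorphism of $X$. The equivalence classes are partially ordered by collapsing forests, and we let $K(F)$ be the realization of this poset.

The complex $K(F)$ is the reduced spine of the outer space of the free product $F*\Z*\Z$ relative to $F$, and it is contractible by a theorem of Guirardel and Levitt \cite{GL} (for $F=1$, see \cite{HV}). The group $G(F)$ acts transitively on the vertices of each of the four types. The stabilizer of a vertex of type $X$ is $F^v\rtimes\Aut(X)$, where $v$ is the valence of the basepoint and $F^v$ is the group of twists. All of this is natural in $F$.

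Let $K'\subset K(F)$ be the subcomplex spanned by the vertices of types $R$ and $\Theta$. It is a graph. Its vertex and edge stabilizers contain the twist groups $F^4$ or $F^3$ with finite index.

We fix a vertex of type $R^\circ$, marked so that $c$ is the cycle through the basepoint and $d$ is represented by the loop at the other vertex. Let $S=F^2\rtimes\Aut(R^\circ)$ be its stabilizer, and let $\tau\in\Aut(R^\circ)$ be the inversion of the loop. Thus $\tau$ acts on $B$ by $c\mapsto c$, $d\mapsto -d$.

\begin{lemma}\label{lem:sequence}
There is a character $\theta\colon\Aut(R^\circ)\to\{\pm1\}$ with $\theta(\tau)=-1$ such that, for every $\Q[G(F)]$-module $V$, there is an exact sequence
$$\cdots\to H_i^{G(F)}(K';V)\to H_i(G(F);V)\to H_{i-2}(S;V\otimes\theta)\to H_{i-1}^{G(F)}(K';V)\to\cdots,$$
natural in $F$ and $V$.
\end{lemma}

\begin{proof}
We build $K(F)$ from $K'$ by adding first the vertices of type $\Theta^\circ$ and then those of type $R^\circ$. No two vertices of the same type are adjacent.

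Let $b_1,b_2$ be the edges of $\Theta^\circ$ at the basepoint and $f_1,f_2$ the other two. The link of this vertex in $K'$ is the poset of forests which contain some $b_i$, namely $\{b_i\}$, $\{b_1,b_2\}$ and $\{b_i,f_j\}$. Its realization is a tree. So adding these vertices does not change the homotopy type.

The graph $R^\circ$ collapses to a rose in two ways. Its four-valent vertex can be expanded in three ways, one of which creates a separating edge. So its link is the join of two vertices of type $R$ with two of type $\Theta^\circ$, which is a circle. Let $\theta$ be the action on the orientation of this circle. The inversion $\tau$ fixes the two roses and interchanges the two expansions, so $\theta(\tau)=-1$.

Thus $H_*(K(F),K')$ is concentrated in degree two, where it is induced from $\theta$. The sequence is the equivariant homology sequence of the pair, by Shapiro's lemma and the contractibility of $K(F)$.
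\end{proof}

\subsection{Polynomiality}
Let $E$ be a functor from finitely generated free groups to vector spaces. It has \emph{degree at most $D$} if no nonzero element of $E(F_{D+1})$ is killed by all $D+1$ retractions which delete one generator. These retractions are commuting idempotents, so the property passes to subfunctors, quotients and extensions. The functor $F\mapsto H_1(F)^{\otimes D}$ has degree at most $D$.

\begin{corollary}\label{cor:poly}
Let $V(F)=S^w\ext^2H\otimes\det_B^r$. Then $H_i(G(F);V(F))=0$ for $i>4$. For every $i$, this homology is finite-dimensional and is a functor of $F$ of degree at most $2w+4$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:sequence} and the Mayer--Vietoris sequence for the action on the graph $K'$. The vanishing follows because the stabilizers of vertices and edges of $K'$, and the group $S$, have rational homological dimension at most $4$, $3$ and $2$ respectively. The same sequences show that the homology is built by extensions from subquotients of the functors $H_q(F^v;V(F))$ with $v\leq 4$. The twists act trivially on the graded pieces of the filtration of $V(F)$ by degree in $A$, and these pieces are summands of sums of tensor powers $A^{\otimes t}$ with $t\leq 2w$. Finally, $H_q(F^v)$ is a sum of copies of $A^{\otimes q}$ with $q\leq 4$.
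\end{proof}

\section{Homology relative to a cyclic factor}\label{sec:koszul}

Fix $m$ and $l$, and put $M=S^{m-1}B\otimes\det_B^l$. For $j\geq 0$ and any $F$ put
$$W(F)=S^{m-1}A\otimes M,\qquad V_j(F)=S^{m-1+j}\ext^2H\otimes{\det}_B^{\,l-j}.$$
The formula for $\pi$ in Section~\ref{sec:rankfour} makes sense for every $F$, and
$$\omega_B^j\pi\colon W(F)\to V_j(F)$$
is natural in $F$ and $\Aut(F_2)$-equivariant.

Apply Lemma~\ref{lem:sequence} with $F=1$. It maps a class $\xi\in H_2(\Aut(F_2);M)$ to the coinvariants of $\Aut(R^\circ)$ on $M\otimes\theta$. Its image is represented by a unique invariant vector $p_\xi$, which is a homogeneous polynomial of degree $m-1$ in $c$ and $d$.

\begin{definition}
Let $o(\xi)$ be the coefficient of $c^{m-1}$ in $p_\xi$.
\end{definition}

Invariance under $\tau$ says that $p_\xi(c,-d)=(-1)^{l+1}p_\xi(c,d)$. Therefore
\begin{equation}\label{eq:even}
o=0\quad\text{if $l$ is even.}
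\end{equation}

\begin{proposition}\label{prop:cyclic}
Let $F=\Z=\langle a\rangle$, and suppose that $o(\xi)=0$. Then for every $j\geq0$ the image $\nu$ of $a^{m-1}\otimes\xi$ under
$$H_2(\Aut(F_2);W(\Z))\to H_2(G(\Z);V_j(\Z))$$
is zero.
\end{proposition}

Write $G=G(\Z)$, $V=V_j(\Z)$ and $w=m-1+j$. As a vector space, $V$ consists of the homogeneous polynomials of degree $w$ in
$$h_c=a\wedge c,\qquad h_d=a\wedge d,\qquad\omega=c\wedge d.$$
The twists act on $H$ through $U=\Hom(\Z^2,\Z)$. The generators $c\mapsto c+a$ and $d\mapsto d+a$ of $U$ act on $V$ by the exponentials of
$$u_c=h_d\,\partial_\omega\qquad\text{and}\qquad u_d=-h_c\,\partial_\omega .$$
The endomorphism $a\mapsto a^2$ of $\Z$ acts compatibly on $G$, $V$, $K'$ and $U$, and hence on all the homology groups below. We call the generalized eigenspace for the eigenvalue $2^t$ the part of \emph{weight} $t$. Passing to this part is an exact operation on finite-dimensional spaces.

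\begin{lemma}\label{lem:koszul}
If $1\leq t\leq w$, then $H_*(U;V)$ is zero in weight $t$.
\end{lemma}

\begin{proof}
Since $U$ is free abelian and acts unipotently, its homology is naturally the Lie algebra homology of $U_\Q=U\otimes\Q$ acting by $u_c$ and $u_d$. Let $P_i$ be the space of homogeneous polynomials of degree $i$ in $h_c,h_d$, with $P_i=0$ for $i<0$. The elements $h_c$, $h_d$ and the generators of $U_\Q$ have weight one, and $\omega$ has weight zero. So the weight $t$ part of the Chevalley--Eilenberg complex is
$$\ext^2U_\Q\otimes P_{t-2}\,\omega^{w-t+2}\longrightarrow U_\Q\otimes P_{t-1}\,\omega^{w-t+1}\longrightarrow P_t\,\omega^{w-t}.$$
The two maps are $w-t+2$ and $w-t+1$ times the differentials in the Koszul complex of the regular sequence $(h_d,-h_c)$. These scalars are nonzero, and the Koszul complex is exact in degree $t\geq1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cyclic}]
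The endomorphism $a\mapsto a^2$ is the identity on $\Aut(F_2)\subset G$ and multiplies $W(\Z)$ by $2^{m-1}$. So $\nu$ has weight $m-1$. Consider the exact sequence
$$H_2^G(K';V)\to H_2(G;V)\to H_0(S;V\otimes\theta).$$

By naturality, the image of $\nu$ on the right is represented by $p_\xi(h_c,h_d)\,\omega^j$. As $o(\xi)=0$, this polynomial is divisible by $h_d$, so it lies in the image of $u_c$. A generating twist along a half-edge at the basepoint of $R^\circ$ acts by $\exp(\pm u_c)$, and $\exp(\pm u_c)-1$ has the same image as $u_c$. Hence $\nu$ maps to zero.

It remains to show that $H_2^G(K';V)$ is zero in weight $m-1$. By the Mayer--Vietoris sequence it is built from subquotients of groups $H_q(\Z^v;V)$ with $q\leq2$, where $\Z^v$ is the twist group of a vertex of type $R$ or $\Theta$. For these two graphs every edge meets the basepoint, so $\Z^v\to U$ is surjective. Thus $\Z^v\cong U\times\Z^{v-2}$, with the second factor acting trivially, and the weight $m-1$ part of $H_q(\Z^v;V)$ is
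$$\bigoplus_{i=0}^{q}\big(\text{weight $m-1-i$ part of }H_{q-i}(U;V)\big)\otimes\ext^i\Q^{v-2}.$$
Since $m\geq4$ and $i\leq 2$ we have $1\leq m-1-i\leq w$. Every summand vanishes by Lemma~\ref{lem:koszul}.
\end{proof}

\begin{remark}
The Morita classes escape this argument. For them $F_2$ is replaced by $\langle c\rangle$, so there is no variable $\omega$ and the twists act trivially on the coefficients.
\end{remark}

\section{Lifting cusp forms to free loops}\label{sec:lift}

In this section $F=\langle a,b\rangle$ has rank two. Let $I\subset\Q[F]$ be the augmentation ideal, and let $J\subset\Q[F]$ be spanned by the differences of conjugate elements of $F$. For $D\geq m$, let $C_D$ be the image of $I^m$ in $\Q[F]/(I^{D+1}+J)$. It is a finite-dimensional $\Out(F)$-module.

The linear map $\Q[F]\to S^mA$ defined by $\gamma\mapsto[\gamma]^m$ kills $J$ and $I^{m+1}$, and takes $(\gamma-1)^m$ to $m!\,[\gamma]^m$. So it induces an equivariant surjection
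$$p\colon C_D\to S^mA.$$

\begin{proposition}\label{prop:lift}
Every cuspidal class $y\in U_{m,l'}$ is in the image of
$$p_*\colon H_1\big(\Out(F);C_D\otimes{\det}^{l'}\big)\to H_1\big(\Out(F);S^mA\otimes{\det}^{l'}\big).$$
\end{proposition}

Put $\chi=\det^{l'}$. The obstruction to lifting $y$ is its image in $H_0(\Out(F);\ker p\otimes\chi)$. Pushing out along an invariant functional $\phi$ on $\ker p\otimes\chi$ gives an extension of $\Out(F)$-modules
\begin{equation}\label{eq:ext}
0\to\Q\to E_\phi\to S^mA\otimes\chi\to0,
\end{equation}
and the value of $\phi$ on the obstruction is the pairing of $y$ with the class of this extension. So we must show that these pairings vanish. For nonzero $\phi$, the module $E_\phi$ is a quotient of $C_D\otimes\chi$.

The case needed for Theorem~\ref{thm:A} has a direct proof.

\begin{lemma}\label{lem:elementary}
If $l'$ is even and $D=2m+2$, then \eqref{eq:ext} splits.
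\end{lemma}

\begin{proof}
Let $\zeta=[a,b]$. By Nielsen's theorem, the subgroup $\Gamma\subset\Aut(F)$ preserving the set $\{\zeta,\zeta^{-1}\}$ surjects onto $\Out(F)$. Let $\cG$ be the Zariski closure of the image of $\Gamma$ in the automorphism group of the algebra $\Q[F]/I^{2m+3}$. Its image in $\GL(A)$ is the reductive group $\SL_2^\pm$ of matrices of determinant $\pm1$. The kernel $\cU$ is unipotent, hence connected, so it fixes $\zeta$.

The extension \eqref{eq:ext} is a subquotient of $I^m/I^{2m+3}$ as a $\Gamma$-module, and therefore as a $\cG$-module. The group $\cU$ acts trivially on both ends, so its action is described by an equivariant map
$$\lambda\colon\Lie\cU\to(S^mA)^*.$$
If $\lambda=0$ then $E_\phi$ is a representation of $\SL_2^\pm$, and the extension splits.

Filter $\Lie\cU$ by level, a derivation having level at least $t$ if it maps $I$ into $I^{t+1}$. Derivations of level at least $m+3$ act as zero on $I^m/I^{2m+3}$. So if $\lambda\neq0$, then the irreducible representation $(S^mA)^*\cong S^mA$ of $\SL_2^\pm$ occurs in a graded piece of level $t$ with $1\leq t\leq m+2$.

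Let $L_t$ be the degree $t$ part of the free Lie algebra on $A$. The graded piece of level $t$ embeds in $\Hom(A,L_{t+1})\cong A\otimes L_{t+1}\otimes\det^{-1}$. Since $\cU$ fixes $\zeta$ and $t+2<2m+3$, it lies in the kernel of the bracket $A\otimes L_{t+1}\to L_{t+2}$, tensored with $\det^{-1}$. Now $A\otimes L_{t+1}$ has no elements of degree zero in $b$. Its part of degree one in $b$ is spanned by $a\otimes\operatorname{ad}_a^t(b)$, whose bracket is nonzero. So every highest weight vector in the kernel has degree $i\geq2$ in $b$, and the constituents of the graded piece have the form
$$S^{t+2-2i}A\otimes{\det}^{i-1},\qquad i\geq 2.$$
For $t\leq m+2$, the equation $t+2-2i=m$ forces $i=2$. But $S^mA\otimes\det$ is not isomorphic to $S^mA$ as a representation of $\SL_2^\pm$, by Schur's lemma for $\SL_2$. Hence $\lambda=0$.
\end{proof}

For the general case we use the following result. Let $B_3$ be the braid group on three strands, acting on $F$ as the mapping class group of a torus with one boundary component.

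\begin{theorem}[Hain \cite{Hain}; see also \cite{HM}]\label{thm:hain}
Let $\cG$ be the Zariski closure of the image of $B_3$ in the automorphism group of $\Q[F]/I^{D+1}$, and let $m>0$ be even. If $0\to\Q\to E\to S^mA\to0$ is an extension of algebraic representations of $\cG$, then its class in
$$H^1(B_3;(S^mA)^*)=H^1(\SL_2(\Z);(S^mA)^*)$$
is a multiple of the Eisenstein class of weight $m+2$.
\end{theorem}

In \cite{Hain,HM} this is expressed by saying that the monodromy action on the unipotent fundamental group of the punctured elliptic curve factors through the Eisenstein quotient of the relative completion. The reason is Hodge-theoretic: the weight graded pieces of that fundamental group are sums of Tate twists of symmetric powers of the first homology of the curve, whereas cusp forms contribute Hodge structures of types $(m+1,0)$ and $(0,m+1)$.

\begin{proof}[Proof of Proposition~\ref{prop:lift}]
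The character $\chi$ is trivial on $B_3$, and \eqref{eq:ext} is a subquotient of $\Q[F]/I^{D+1}$ as a $B_3$-module. So it is an extension of algebraic representations of $\cG$. By Theorem~\ref{thm:hain} its class restricts to a multiple of the Eisenstein class, which pairs to zero with $y$. When $l'$ is even and $D=2m+2$ we may use Lemma~\ref{lem:elementary} instead.
\end{proof}

\section{Vanishing of the cycles for $\Out(F_n)$}\label{sec:proof}

Fix $x\in U_{m,l}$ with $o(\tilde x)=0$, and fix $j\geq0$. We keep the notation $W$ and $V_j$ of Section~\ref{sec:koszul}, and put $D=2(m-1+j)+4$.

\subsection{A natural family of null-homologies}
Let $F$ be any finitely generated free group. For $u\in F$, let $\iota(u)\in G(F)$ be the automorphism which sends each $z\in F_2$ to $u^{-1}zu$. Then $\iota$ is a homomorphism, its image commutes with $\Aut(F_2)$, and it acts trivially on $H$. We obtain a natural subgroup
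$$G_0(F)=F\times\Aut(F_2)\subset G(F),$$
and $\omega_B^j\pi\colon W(F)\to V_j(F)$ is $G_0(F)$-equivariant. Define $E(F)$ to be the fourth homology of the mapping cone of the map of bar complexes
$$C_*(G_0(F);W(F))\to C_*(G(F);V_j(F)).$$
The group $\Aut(F_2)$ has virtual cohomological dimension two, so the source has no homology above degree three, and
$$H_3(G_0(F);W(F))=A\otimes S^{m-1}A\otimes H_2(\Aut(F_2);M).$$
By Corollary~\ref{cor:poly}, the cone has no homology above degree four. The exact sequence
\begin{equation}\label{eq:E}
H_4(G(F);V_j(F))\to E(F)\xrightarrow{\ \partial\ }H_3(G_0(F);W(F))\to H_3(G(F);V_j(F))
\end{equation}
shows that $E$ is a functor of degree at most $D$.

Inner automorphisms of $F$ act trivially on $E(F)$. To see this, let $\Inn_u$ denote conjugation by $u\in F$ on $F*F_2$. It commutes with $G(F)$. The automorphism which conjugates $F$ by $u$ and fixes $F_2$ is $\Inn_u\circ\,\iota(u)$, so it acts on the pair $(G(F),G_0(F))$ as conjugation by $\iota(u)\in G_0(F)$. Such a conjugation induces the identity on relative homology.

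Let $\eta\colon S^mA\to H_3(G_0(F);W(F))$ be the natural map given by
$$\eta(\alpha^m)=\alpha\otimes\alpha^{m-1}\otimes\tilde x.$$

\begin{lemma}\label{lem:sigma}
For $F$ of rank two there is an $\Out(F)$-equivariant map $\sigma\colon C_D\to E(F)$ with $\partial\sigma=\eta p$.
\end{lemma}

\begin{proof}
First take $F=\Z=\langle a\rangle$. Then $\iota(a)=\Inn_a^{-1}$ is central in $G(\Z)$ and acts trivially on $V_j(\Z)$, so multiplication $\Z\times G(\Z)\to G(\Z)$ induces a Pontryagin product. The image of $\eta(a^m)$ in $H_3(G(\Z);V_j(\Z))$ is the product of the generator of $H_1(\Z)$ with the class $\nu$ of Proposition~\ref{prop:cyclic} for $\xi=\tilde x$. That class is zero, so by \eqref{eq:E} we can choose $s\in E(\Z)$ with $\partial s=\eta(a^m)$.

For general $F$, regard $\gamma\in F$ as a homomorphism $\Z\to F$ and set $\sigma(\gamma)=\gamma_*s$. This defines a natural map $\Q[F]\to E(F)$ with $\partial\sigma(\gamma)=\eta([\gamma]^m)$. It kills $J$, because inner automorphisms act trivially on $E(F)$.

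It also kills $I^{D+1}$. Indeed, if $z_0,\dots,z_D$ is a basis of $F_{D+1}$, then $(z_0-1)\cdots(z_D-1)$ is killed by each retraction deleting a generator. The same is true of its image under $\sigma$, which is therefore zero since $E$ has degree at most $D$. The images of this element under homomorphisms $F_{D+1}\to F$ span $I^{D+1}$. So $\sigma$ descends to $\Q[F]/(I^{D+1}+J)$, and we restrict it to $C_D$.
\end{proof}

\subsection{The stabilizer of a free factor}
Now let $F=\langle a,b\rangle$. The stabilizer of $F$ in $\Aut(F_4)$ is $G(F)\rtimes\Aut(F)$. Let $P$ be its quotient by the normal subgroup $\{\Inn_u\mid u\in F\}$, and let $P_0=\Aut(F)\times\Aut(F_2)$. The standard map $P_0\to\Out(F_4)$ factors through $P$, and there is a map of extensions
$$\begin{array}{ccccccccc}
1&\to&G_0(F)&\to&P_0&\to&\Out(F)&\to&1\\
&&\downarrow&&\downarrow&&\|\\
1&\to&G(F)&\to&P&\to&\Out(F)&\to&1.
\end{array}$$
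The group $P$ acts on $H$ preserving $A$, so $V_j(F)$ is a $P$-module. Let $\chi=\det_A^{l'}$, a character of $\Out(F)$.

\begin{proposition}\label{prop:parabolic}
If $y\in U_{m,l'}$ is cuspidal, then $\tilde y\times\tilde x$ is in the kernel of
$$H_4(P_0;W(F)\otimes\chi)\to H_4(P;V_j(F)\otimes\chi).$$
\end{proposition}

\begin{proof}
Taking $G_0(F)$- and $G(F)$-coinvariants in the bar resolutions of $P_0$ and $P$ with coefficients gives a map $C^0\to C$ of complexes of $\Out(F)$-modules. Their hyperhomology groups are $H_*(P_0;W(F)\otimes\chi)$ and $H_*(P;V_j(F)\otimes\chi)$. Let $Z$ be the mapping cone. Its homology vanishes above degree four, and $H_4(Z)=E(F)\otimes\chi$. The homology of $C^0$ vanishes above degree three. Naturality of edge maps gives a commutative diagram
$$\begin{array}{ccc}
H_1\big(\Out(F);E(F)\otimes\chi\big)&\xrightarrow{\ \partial_*\ }&H_1\big(\Out(F);H_3(G_0(F);W(F))\otimes\chi\big)\\[3pt]
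\downarrow{\scriptstyle\epsilon}&&\downarrow{\scriptstyle\epsilon}\\[3pt]
H_5(\Out(F);Z)&\longrightarrow&H_4(P_0;W(F)\otimes\chi).
\end{array}$$
The image of the bottom map is the kernel in question.

By the definition of $\tilde y$ and the compatibility of edge maps with cross products, $\tilde y\times\tilde x=\epsilon(\eta_*y)$. By Proposition~\ref{prop:lift} we can write $y=p_*y'$. Then $\eta_*y=\partial_*\sigma_*y'$ by Lemma~\ref{lem:sigma}. So $\tilde y\times\tilde x$ is in the image of the bottom map.
\end{proof}

\begin{corollary}\label{cor:vanish}
If $y\in U_{m,l'}$ is cuspidal and $x\in U_{m,l}$ satisfies $o(\tilde x)=0$, then $\langle y,x\rangle_e=0$ for all $e$.
\end{corollary}

\begin{proof}
The Pfaffian $\mathrm{Pf}=\omega_A\omega_B-\Delta$ spans $\ext^4H\subset S^2\ext^2H$. So $P$ acts on it by the character $\det_A\det_B$, and it acts on $\omega_A$ by $\det_A$. Substituting $\Delta=\omega_A\omega_B-\mathrm{Pf}$ gives
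$$\omega_A^{l'-e}\omega_B^{l-e}\Delta^e=\sum_{t=0}^e\binom et\,\omega_B^{\,l-e+t}\cdot\omega_A^{\,l'-e+t}(-\mathrm{Pf})^{e-t}.$$
Consider the term indexed by $t$, and put $j=l-e+t$. The factor $\omega_A^{l'-e+t}\mathrm{Pf}^{e-t}$ transforms under $P$ by $\det_A^{l'}\det_B^{l-j}$. Multiplication by it is therefore a map of $P$-modules
$$V_j(F)\otimes\chi\to S^{m+l+l'-1}\ext^2H.$$
By Proposition~\ref{prop:parabolic}, each term takes $\tilde y\times\tilde x$ to zero in the homology of $P$, and hence in that of $\Out(F_4)$. Now apply Lemma~\ref{lem:rankfour}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
If $l$ is even, then $o(\tilde x)=0$ by \eqref{eq:even}, and Corollary~\ref{cor:vanish} applies. If $l'$ is even, interchange $x$ and $y$ using \eqref{eq:skew}.

In general, Corollary~\ref{cor:vanish} and \eqref{eq:skew} show that on cuspidal classes the bilinear map $\langle y,x\rangle_e$ depends only on the two numbers $o(\tilde y)$ and $o(\tilde x)$. So its values span a space of dimension at most one. If $l=l'$ it is also alternating, and an alternating bilinear map on a space of dimension at most one is zero.
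\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
This is the case $l=l'=0$ of Theorem~\ref{thm:B}. Here only $j=0$ occurs, so $D=2m+2$ and the lifting is supplied by Lemma~\ref{lem:elementary}.
\end{proof}

\end{document}
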